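\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title[Components of random matrix lemniscates]{Universal Gaussian fluctuations of the number of components of random matrix lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an $n\times n$ matrix of i.i.d.\ copies of a complex random variable $x$ with $\E x=\E x^2=0$, $\E|x|^2=1$ and finite moments. Let $P_n$ be the characteristic polynomial of $X/\sqrt n$. We prove that the number of connected components of $\{|P_n|<1\}$ is asymptotically normal, with mean asymptotic to $\sqrt{n/2\pi}$ and variance asymptotic to $\sqrt{n/4\pi}$, whatever the law of $x$. The Gaussian case answers a question of Ghosh, Ramachandran and Shekhar. The same limit theorem holds for the number of eigenvalues outside the unit disc.
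\end{abstract}

\maketitle

\section{Introduction}

This article concerns the topology of lemniscates of characteristic polynomials. Let $x$ be a complex random variable with
\begin{equation}\label{assume}
\E x=\E x^2=0,\qquad \E|x|^2=1,\qquad \E|x|^p<\infty\ \text{ for all } p\ge1 .
\end{equation}
Let $X$ be an $n\times n$ matrix of independent copies of $x$, and put
\[
P_n(z)=\det\bigl(z-X/\sqrt n\bigr),\qquad \Lambda_n=\{z\in\C:|P_n(z)|<1\}.
\]
We write $\mathscr C(\Lambda)$ for the number of connected components of a set $\Lambda$. If $x$ is a standard complex Gaussian, then $X$ is the Ginibre matrix, which we denote by $G$.

By the circular law, the zeros of $P_n$ fill the unit disc $\D$ uniformly. When the zeros are instead independent and uniform in $\D$, Ghosh \cite{Gho} showed that the expected number of components has order $\sqrt n$. The constant was found in \cite{GRS}.

\begin{thm}[Ghosh, Ramachandran and Shekhar]\label{thm:GRS}
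If $p_n$ is monic with $n$ independent zeros uniform in $\D$, then
\[
\frac{\E[\mathscr C(\{|p_n|<1\})]}{\sqrt n}\longrightarrow\sqrt{\frac{\zeta(2)-1}{\pi}} .
\]
\end{thm}

These authors regard independent zeros as a simplified version of the Ginibre ensemble, and they ask for the number of components in the Ginibre ensemble itself. Their proof uses the independence of the zeros throughout. We answer the question for every entry law satisfying \eqref{assume}, and we also determine the fluctuations.

\begin{thm}\label{main}
Assume \eqref{assume}. For every $\eps>0$,
\[
\E[\mathscr C(\Lambda_n)]=\sqrt{\frac n{2\pi}}+O(n^{1/12+\eps}),\qquad
\Var[\mathscr C(\Lambda_n)]=\sqrt{\frac n{4\pi}}+O(n^{5/12+\eps}).
\]
Moreover,
\[
\frac{\mathscr C(\Lambda_n)-\sqrt{n/2\pi}}{(n/4\pi)^{1/4}}
\]
converges in distribution, and with all moments, to a standard normal variable $Z$.
\end{thm}

We deduce this from a statement that covers a window of levels and also counts eigenvalues. Let $\mathscr N(r)$ be the number of zeros of $P_n$ of modulus greater than $r$. For $\tau\in\R$ put $\Lambda_n(\tau)=\{|P_n|<e^{\tau\sqrt n}\}$ and
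\[
\alpha(\tau)=\int_{2\tau}^\infty\Phi(-y)\,dy,\qquad
\sigma(\tau)^2=\int_{2\tau}^\infty\Phi(y)\Phi(-y)\,dy,
\]
where $\Phi$ is the distribution function of $Z$.

\begin{thm}\label{general}
Assume \eqref{assume} and fix $\tau\in\R$. Let $Y_n$ be either $\mathscr C(\Lambda_n(\tau))$ or $\mathscr N(1+\tau/\sqrt n)$. For every integer $k\ge1$ and every $\eps>0$,
\[
\E\Bigl[\Bigl(\frac{Y_n-\alpha(\tau)\sqrt n}{n^{1/4}}\Bigr)^k\Bigr]
=\sigma(\tau)^k\,\E Z^k+O\bigl(n^{-\frac1{6k}+\eps}\bigr).
\]
\end{thm}

We add a few comments.

\begin{enumerate}
\item The entries need no density, and their third and fourth moments are arbitrary. For example, $x$ may be uniform on $\{\pm1,\pm i\}$.

\item The order $\sqrt n$ agrees with Theorem \ref{thm:GRS}, but for a different reason. For independent zeros, $\log|p_n|$ has fluctuations of size $\sqrt n$, and these create small components around zeros inside $\D$. Here the fluctuations of $\log|P_n|$ are far smaller, and the small components surround the eigenvalues that lie outside $\D$.

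\item The number of components exceeds by one the number of critical points outside the lemniscate \cite[Lemma 2.1]{GRS}. So Theorem \ref{general} is also a central limit theorem for the critical values of $P_n$.

\item To our knowledge, the statement about $\mathscr N$ is new for non-Gaussian entries. Cipolloni, Erd\H os and Kolupaiev \cite{CEK2}, improving on \cite{CEK1}, recently found the asymptotic variance of the number of eigenvalues in a smooth domain compactly contained in $\D$, for entries with a density. Their theorem does not cover the edge and does not give a limit law. The variance in Theorem \ref{main} is half of the value that their perimeter formula would assign to the unit circle.

\item We do not treat real entries, nor the levels $e^{-cn}$ that correspond to the bulk of the spectrum. We do not expect the error exponents to be optimal.
\end{enumerate}

Components of random lemniscates were counted for Gaussian rational functions by Lerario and Lundberg \cite{LL} and by Kabluchko and Wigman \cite{KW}, and for Kac polynomials by Lundberg and Ramachandran \cite{LR}. Krishnapur, Lundberg and Ramachandran \cite{KLR} showed that the Ginibre lemniscate is close to $\D$. For the Ginibre matrix, the limit theorem for $\mathscr N$ is a known consequence of Kostlan's theorem \cite{Kos}; see \cite{Rid,FL}.

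For general entries, Tao and Vu \cite{TV2} proved local universality when four moments match the Gaussian ones. Under that assumption they also obtained a central limit theorem for discs of radius $n^{-1/2+o(1)}$. The matching condition was removed from local universality at the edge by Cipolloni, Erd\H os and Schr\"oder \cite{CES1}, and in the bulk by Maltsev and Osman \cite{MO}. The spectral radius is treated in \cite{CEX}, and smooth linear statistics in \cite{CES3}. Local universality does not suffice for Theorem \ref{general}. Our count is a sum of $\sqrt n$ local contributions, so a termwise comparison of its $k$-th moment would need precision $o(n^{-k/4})$ in each term.

\subsection{Outline of the proof of Theorem \ref{general} and plan of the paper}

In Section \ref{sec:loc} we show that the components correspond to the eigenvalues outside a circle. The exceptions are eigenvalues very close to the circle or to one another.

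Section \ref{sec:two} contains the main step, a comparison theorem that needs only two matching moments. Suppose that $F\ge0$ is invariant under unitary conjugation and dilation, and that each derivative in an entry gains slightly more than $n^{-1/3}$. Then $\E F(X)$ equals $\E[F(G)L(G)]$ up to a small \emph{relative} error, where $L$ is an explicit weight depending on the fourth cumulant. The two invariances give linear relations between the expected derivatives of $F$. These relations show that an expected derivative of order $k$ is essentially at most $n^{-k/2}\E F$, however large a power of $n$ is lost in the a priori bounds. This is what allows us to compare all moments.

In Section \ref{sec:girko} we approximate the counts by such a function, using Girko's formula regularized at scale about $n^{-7/6}$. The error is dominated by another such function, so it need only be estimated for the Ginibre matrix. This is done in Section \ref{sec:error}. In Section \ref{sec:final} we show that the weight $L$ does not affect the count, and we finish the proof.

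Several ingredients are borrowed. The cumulant expansion goes back to \cite{KKP}, and interpolation by mixtures combined with Gronwall's inequality to \cite{KY}. The form of the comparison theorem was suggested by low-degree likelihood ratios of invariant ensembles, as in \cite{KMW}. Section \ref{sec:error} uses the Schur recursion of Chalker and Mehlig \cite{CM}; see also \cite{BD}.

\subsection{Notations}

\begin{itemize}
\item $C$ is a constant that may change from line to line. It may depend on the law of $x$ and on fixed parameters, but not on $n$.

\item $\|A\|$ and $\|A\|_2$ are the operator and Hilbert--Schmidt norms. $\D(z,\rho)$ is an open disc, and $d^2z$ is area measure.

\item $\mu_1$ is the law of $x$, $\mu_0$ is the standard complex Gaussian law, and $\mu_t=(1-t)\mu_0+t\mu_1$ for $t\in[0,1]$. The matrix $X_t$ has i.i.d.\ entries with law $\mu_t$. Thus $X_0=G$ and $X_1=X$. We put $\kappa=\E|x|^4-2$.

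\item An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-D})$ for every $D$, uniformly in $t$. We write $Y\prec Y'$, or $Y=O_\prec(Y')$, if $|Y|\le n^\eps Y'$ w.o.p.\ for every $\eps>0$. If in addition $|Y|\le n^C$ always, then $\|Y\|_{L^j}\le n^\eps\|Y'\|_{L^j}+O(n^{-D})$.

\item $U(z)=(|z|^2-1)/2$ for $|z|\le1$, and $U(z)=\log|z|$ for $|z|\ge1$.

\item For an $n\times n$ matrix $A$ we put
\[
H(A)=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad R(A,z,\eta)=(H(A-z)-i\eta)^{-1}.
\]
If $s_1\le\dots\le s_n$ are the singular values of $A-z$, then
\[
u_\eta(A,z)=\frac12\sum_j\log(s_j^2+\eta^2),\qquad V_\eta=u_{2\eta}-u_\eta .
\]
\end{itemize}

\section{Preliminaries}

\subsection{Random matrix preliminaries}

\begin{thm}[Alt, Erd\H os and Kr\"uger]\label{AEK}
Let $M=X_t/\sqrt n$.
\begin{enumerate}[label=(\alph*)]
\item For every $\delta>0$, w.o.p.\ $\|M\|\le C$ and all eigenvalues of $M$ have modulus at most $1+n^{-1/2+\delta}$.
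\item Simultaneously for $||z|-1|\le n^{-1/4}$ and $n^{-1}\le\eta\le n^{100}$, the resolvent $R=R(M,z,\eta)$ satisfies
\[
\max_{a,b}|R_{ab}|\prec1,\qquad
\frac1{2n}\Tr R-\int\frac{d\nu_z(y)}{y-i\eta}\prec\frac1{n\eta}.
\]
\end{enumerate}
\end{thm}

Here $\nu_z$ is the symmetrized limiting singular value distribution of $M-z$. It has bounded density and bounded support, and $\int\log|y|\,d\nu_z(y)=U(z)$; see \cite{BC}. The norm bound is classical. The bound on the eigenvalues is the upper bound in \cite[Theorem 2.1]{AEK}. Part (b) follows from \cite[Theorem 5.2]{AEK} by a net argument and the monotonicity of $\eta\operatorname{Im}R$, as in \cite[Proposition 1 and Appendix A]{CES1}. These statements use only the moment bounds. The density hypothesis in those papers serves only to bound the least singular value, for which we use the following result.

\begin{thm}[{Tao and Vu \cite[Theorem 2.1]{TV1}}]\label{TV}
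For every $D$ there is $B$ such that, for each $|z|\le3$, the least singular value of $X/\sqrt n-z$ exceeds $n^{-B}$ with probability $1-O(n^{-D})$.
\end{thm}

The following bounds are elementary:
\begin{equation}\label{Vbounds}
V_\eta\asymp\sum_j\frac{\eta^2}{s_j^2+\eta^2}=\frac\eta2\operatorname{Im}\Tr R,
\qquad
0\le u_\eta-u_0\le C\Bigl(1+\log^+\frac\eta{s_1}\Bigr)V_\eta .
\end{equation}
By the Cauchy--Binet formula, $e^{2u_\eta}$ is a sum of squared moduli of polynomials in $z$. Hence $u_\eta$ is subharmonic in $z$.

\begin{Lemma}\label{local}
Let $M=X_t/\sqrt n$. Simultaneously for $||z|-1|\le n^{-1/4}$ and $0<\eta\le1/n$,
\[
\max_{a,b}|R_{ab}(M,z,\eta)|\prec\frac1{n\eta},\qquad
V_\eta(M,z)\prec1,\qquad u_{1/n}(M,z)-nU(z)\prec1 .
\]
For each fixed such $z$ we also have $\log|P_n(z)|-nU(z)\prec1$, with probability bounds uniform in $z$.
\end{Lemma}

\begin{proof}
The function $\eta\operatorname{Im}R_{aa}$ increases with $\eta$, so $\operatorname{Im}R_{aa}\prec(n\eta)^{-1}$. This gives the second bound. The first follows by integrating $|\partial_\eta R_{ab}|\le\eta^{-1}\max_c\operatorname{Im}R_{cc}$ from $\eta$ to $1/n$. For the third, integrate $\partial_\eta u_\eta=\frac12\operatorname{Im}\Tr R$ over $[1/n,n]$. Then use Theorem \ref{AEK}(b) and the fact that $u_n=n\log n+O(1)$ w.o.p. The last assertion follows from \eqref{Vbounds} with $\eta=1/n$ and Theorem \ref{TV}.
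\end{proof}

\subsection{The Ginibre ensemble}

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $G/\sqrt n$, listed in uniformly random order. We need three classical facts; see \cite{HKPV,Kos}.

\begin{enumerate}[label=(G\arabic*)]
\item $G$ is unitarily conjugate to $\sqrt n\diag(\lambda_j)+T$. Here $T$ is strictly upper triangular, has i.i.d.\ standard complex Gaussian entries above the diagonal, and is independent of the $\lambda_j$.

\item The vector $(n|\lambda_j|^2)_j$ is a uniformly random permutation of independent variables $\gamma_1,\dots,\gamma_n$, where $\gamma_j$ has the Gamma$(j,1)$ law.

\item The eigenvalues form a determinantal process with intensity
\[
\varrho(\lambda)=\frac n\pi\,\PP\bigl[\mathrm{Poisson}(n|\lambda|^2)<n\bigr]
\le\frac n\pi\,e^{-n(|\lambda|-1)_+^2}.
\]
By Hadamard's inequality, the correlation functions are at most the corresponding products of $\varrho$. In particular, $\E\prod_j(1+\phi(\lambda_j))\le\exp\int\phi\varrho$ for $\phi\ge0$.
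\end{enumerate}

\subsection{Two classical inequalities}

Let $p$ be a polynomial of bounded degree in the entries of $X_t$ and their conjugates. Suppose that no monomial of $p$ uses the same position twice. Iterating Burkholder's inequality shows that every $L^q$ norm of $p$ is at most $C_q$ times the $\ell^2$ norm of its coefficients. Hence
\begin{equation}\label{multilinear}
p\prec\Bigl(\sum|\text{coefficients of }p|^2\Bigr)^{1/2}.
\end{equation}

We also use a consequence of Beurling's projection theorem \cite[Chapter III]{GM}.

\begin{Lemma}\label{beurling}
Let $v\le0$ be subharmonic in a disc, and suppose that $v\le-m$ on a path joining the centre to the boundary. Then $v\le-cm$ in the concentric disc of half the radius, where $c>0$ is absolute.
\end{Lemma}

\section{Localization of the components}\label{sec:loc}

In this section and in Sections \ref{sec:girko}--\ref{sec:final}, we fix $\tau\in\R$, an integer $k\ge1$ and $0<\delta<1/100$. We put
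\[
r=1+\frac\tau{\sqrt n},\qquad w=n^{-\frac34-\frac1{6k}} .
\]
Note that $nw\ge n^{1/12}$. Let $\mathscr J$ be the number of zeros of $P_n$ of modulus greater than $r+w$ that have another zero within distance $1/n$. Zeros are always counted with multiplicity.

\begin{prop}\label{sandwich}
With overwhelming probability,
\[
\mathscr N(r+w)-\mathscr J\le\mathscr C(\Lambda_n(\tau))\le1+\mathscr N(r-w).
\]
\end{prop}

\begin{proof}
In the annulus $||z|-1|\le2n^{-1/2+\delta}$ we have
\begin{equation}\label{Ulinear}
nU(z)-\tau\sqrt n=n(|z|-r)+O(n^{2\delta}).
\end{equation}
By Lemma \ref{local} and Theorem \ref{AEK}(a), the following hold w.o.p.:
\begin{itemize}
\item $\log|P_n|\le u_{1/n}\le nU+n^\delta$ throughout this annulus;
\item $\log|P_n|\ge nU-n^\delta$ at its points in the grid $n^{-2}(\mathbb Z+i\mathbb Z)$;
\item all zeros have modulus at most $1+n^{-1/2+\delta}$.
\end{itemize}

By \eqref{Ulinear}, the circle $|z|=r-w$ then lies in $\Lambda_n(\tau)$. By the maximum principle, so does its interior. Every component contains a zero, and the upper bound follows.

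Now let $\lambda$ be a zero with $|\lambda|>r+w$. On $\D(\lambda,1/n)$ consider the subharmonic function
\[
v=\log|P_n|-nU(\lambda)-2n^\delta .
\]
It is nonpositive, and it is at least $-4n^\delta$ at the grid points. By \eqref{Ulinear}, $v\le-nw/2$ on $\Lambda_n(\tau)$. If the component containing $\lambda$ left this disc, Lemma \ref{beurling} would give $v\le-cnw/2$ at a grid point. This is impossible for large $n$. So the component lies in $\D(\lambda,1/n)$, and the lower bound follows.
\end{proof}

\section{A two moment theorem for invariant functions}\label{sec:two}

\subsection{Admissible functions}

For a position $e=(a,b)$ in the matrix, let $\partial_e=\partial/\partial x_e$ and $\dbar_e=\partial/\partial\bar x_e$. A \emph{$j$-modification} of a matrix is obtained by replacing at most $j$ of its entries by arbitrary numbers of modulus at most $n^{1/10}$.

\begin{defn}
A sequence of smooth functions $F=F_n:\C^{n\times n}\to\R$ is \emph{admissible} if there are $B\ge0$ and $0<\theta\le1/6$ with the following properties.
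\begin{enumerate}[label=(A\arabic*)]
\item $F(\Theta A\Theta^*)=F(A)$ for unitary $\Theta$, and $F(cA)=F(A)$ whenever $c\ge1$ and $\|A\|_2\ge n/2$.
\item For each $k\ge0$, the partial derivatives of order $k$ are bounded everywhere by $C_kn^{C_k}$.
\item For all $j,k\ge0$, w.o.p.\ the partial derivatives of order $k$ are bounded by $C_{j,k}\,n^{B-(1/3+\theta)k}$ at every $j$-modification of $X_t$.
\end{enumerate}
An admissible function is \emph{regular} if (A3) holds with $B=0$ for all $k\ge1$.
\end{defn}

Sums and products of admissible functions are admissible. So is the integral of an admissible family against a measure of polynomial total variation, if the constants and the event in (A3) are common to the family. Finally, let $F$ be regular, and let $\Psi$ be smooth with $|\Psi(0)|\le n^C$ and $|\Psi^{(j)}|\le C_jn^C$ for $j\ge1$, where $C$ does not depend on $j$. Then $\Psi(F)$ is admissible by the chain rule.

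Fix a smooth function $\varphi\ge1/8$ with $\varphi(y)=y$ for $y\ge1/4$. Put
\[
h(A)=\varphi\bigl(n^{-2}\|A\|_2^2\bigr)^{-1/2},\qquad \widehat A=h(A)\,A/\sqrt n .
\]
The map $A\mapsto\widehat A$ and each of its derivatives are polynomially bounded. W.o.p., at every $j$-modification $A$ of $X_t$, all entries are at most $n^{1/10}$, $\|A\|\le C\sqrt n$, and
\begin{equation}\label{hbounds}
h-1\prec n^{-1},\qquad |\partial h|\le Cn^{-19/10},\qquad |\partial^lh|\le C_ln^{-l}\quad(l\ge2).
\end{equation}
Here $\partial^l$ stands for any partial derivative of order $l$.

Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Define
\[
W(A)=\Tr(\widehat A\widehat A^*)^2-2n,\qquad
L=\chi\Bigl(\frac W{\log n}\Bigr)\exp\Bigl(\frac\kappa2W-\frac{\kappa^2}4\Bigr).
\]

\begin{thm}\label{two}
If $F\ge0$ is admissible, then for all $\eps,D>0$,
\[
\E F(X)=\bigl(1+O(n^{-1/2+\eps})\bigr)\,\E[F(G)L(G)]+O(n^{-D}).
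\]
\end{thm}

\subsection{The weight}

Consider the real-valued polynomial
\[
Q=n^{-2}\sum_{a\ne c,\ b\ne d}x_{ab}\bar x_{ad}x_{cd}\bar x_{cb}.
\]

\begin{Lemma}\label{weight}
The function $W$ is regular. At $X_t$ we have $W=Q+t\kappa+O_\prec(n^{-1/2})$, and $e^{c|W|}\prec1$ for every fixed $c$.
\end{Lemma}

\begin{proof}
If $\|A\|\le C\sqrt n$, then $n^{-2}\Tr(AA^*)^2$ is $O(n)$ and its derivatives of order $l\ge1$ are $O(n^{-l/2})$. By \eqref{hbounds}, the derivatives of $W$ obey the same bound. So $W$ is regular.

Write $A=X_t$ and $\Sigma=\|A\|_2^2=n^2+O_\prec(n)$. Then
\[
\Tr(AA^*)^2=n^2Q+\sum_a(AA^*)_{aa}^2+\sum_b(A^*A)_{bb}^2-\sum_e|x_e|^4 .
\]
The numbers $(AA^*)_{aa}$ are independent, with mean $n$ and variance $n(1+t\kappa)$. Therefore
\[
\sum_a(AA^*)_{aa}^2=\frac{\Sigma^2}n+\sum_a\Bigl((AA^*)_{aa}-\frac\Sigma n\Bigr)^2
=\frac{\Sigma^2}n+n^2(1+t\kappa)+O_\prec(n^{3/2}),
\]
and the same holds for the columns. Also $\sum_e|x_e|^4=n^2(2+t\kappa)+O_\prec(n)$, and $Q\prec1$ by \eqref{multilinear}. Since $W=n^2\Sigma^{-2}\Tr(AA^*)^2-2n$ w.o.p., the formula for $W$ follows.

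It remains to show that $|Q|\le\eps\log n$ w.o.p.\ for every $\eps>0$. Put $q_e=\partial_eQ$ and $Q_e=2\operatorname{Re}(x_eq_e)$. Then $q_e$ and $Q-Q_e$ are independent of $x_e$, and $\sum_eQ_e=4Q$. Moreover,
\[
\bar q_{ab}=2n^{-2}\Bigl[(AA^*A)_{ab}-x_{ab}\bigl((AA^*)_{aa}+(A^*A)_{bb}-|x_{ab}|^2\bigr)\Bigr].
\]
So w.o.p.\ $\sum_e|q_e|^2\le C$ and $\max_e|Q_e|\le1$.

Fix $c>0$. Let $y^\circ$ denote $y$ truncated to $[-\log n,\log n]$, and put $\mathsf s(y)=\sinh(cy^\circ)$ and $\mathsf c(y)=\cosh(cy^\circ)$. These functions are polynomially bounded, so the exceptional events contribute $o(1)$ below. We obtain
\begin{align*}
4\,\E[Q\,\mathsf s(Q)]&=\sum_e\E\bigl[Q_e\bigl(\mathsf s(Q)-\mathsf s(Q-Q_e)\bigr)\bigr]\\
&\le C\sum_e\E\bigl[|x_e|^2|q_e|^2\,\mathsf c(Q-Q_e)\bigr]+o(1)\le C\,\E\,\mathsf c(Q).
\end{align*}
In the last step we first integrated out $|x_e|^2$. For any $K$ we have $y\,\mathsf s(y)\ge K\mathsf c(y)-C_K$. Hence $\E\,\mathsf c(Q)\le C$, and $\PP[|Q|>\eps\log n]\le Cn^{-c\eps}$ for $\eps\le1$. As $c$ is arbitrary, the proof is complete.
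\end{proof}

\subsection{Integration by parts}

Fix an admissible $F$, $t\in[0,1]$ and $\eps,D>0$. All estimates will be uniform in $t$. For a polynomial $\Pi$ in the operators $\partial_e,\dbar_e$, put
\[
\av\Pi=\E[(\Pi F)(X_t)].
\]
Permutation matrices are unitary, so $\av\Pi$ does not change when the indices $1,\dots,n$ are permuted. For a complex measure $\nu$ on $\C$ with finite moments, define the formal power series
\[
\mathsf m_\nu(\partial,\dbar)=\int\exp(y\partial+\bar y\dbar)\,d\nu(y).
\]

\begin{Lemma}\label{expansion}
Let $\Pi$ be a monomial of fixed degree and let $e_1,\dots,e_j$ be distinct positions. Let $\nu_1,\dots,\nu_j$ be complex measures whose absolute moments are bounded independently of $n$. If each $x_{e_i}$ is integrated against $\nu_i$ instead of $\mu_t$, then $\av\Pi$ becomes
\[
\Bigl\langle\Pi\prod_{i=1}^j\frac{\mathsf m_{\nu_i}}{\mathsf m_{\mu_t}}(\partial_{e_i},\dbar_{e_i})\Bigr\rangle+O(n^{B-J/3}),
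\]
where the product of the series is truncated at any fixed degree $J$.
\end{Lemma}

\begin{proof}
For a polynomial $p$ we have $\int p\,d\nu=(\mathsf m_\nu p)(0)$. So the identity is exact if $\Pi F$ is replaced by a polynomial of degree at most $J$ in the $x_{e_i},\bar x_{e_i}$. Condition on the other entries, and apply this to the Taylor polynomial of $\Pi F$ at $x_{e_1}=\dots=x_{e_j}=0$.

The Taylor remainder and its derivatives of order at most $J$ are bounded by $C(1+\max_i|x_{e_i}|)^{J+1}$ times the largest derivative of order $J+1$ of $\Pi F$ on the segment to the origin. If $\max_i|x_{e_i}|\le n^{1/10}$, then (A3) bounds this derivative by $Cn^{B-J/3}$, w.o.p.\ in the other entries. The remaining cases are negligible by (A2) and the moment bounds.
\end{proof}

Let $O_e(j)$ denote a polynomial in $\partial_e,\dbar_e$ with bounded coefficients and no terms of degree less than $j$. By \eqref{assume}, $\log\mathsf m_{\mu_t}$ equals $\partial\dbar$ plus terms of degree at least $3$. Thus, up to the truncation error,
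\begin{equation}\label{ibp}
\E[x_e\,\Pi F]=\av{(\dbar_e+O_e(2))\Pi},\qquad
\E[\bar x_e\,\Pi F]=\av{(\partial_e+O_e(2))\Pi}.
\end{equation}

Let $a_k$ be the maximum of $|\av\Pi|$ over all monomials of degree $k$, with $a_{-1}=0$. Put
\[
\Upsilon=n^\eps\,\E|F(X_t)|+n^{-D},\qquad a_j^+=n^{-D-j}+\sum_{i=j}^{J_j}a_i .
\]
The constant $J_j$ is taken so large that the term $n^{-D-j}$ absorbs the truncation errors in every estimate where $a_j^+$ occurs. This is possible because each estimate uses Lemma \ref{expansion} at most $O(n^2)$ times.

\subsection{A Wick rule}

Let $K$ be a bounded anti-Hermitian matrix supported on $I\times I$, where $I$ has bounded size. The map $A\mapsto[K,A]$ is anti-Hermitian on $\C^{n\times n}$, and its matrix $(\mathcal K_{ef})$ has $O(n)$ nonzero entries. By (A1), the vector field
\[
\mathcal V_K=\sum_{e,f}\bigl(\mathcal K_{ef}\,x_f\partial_e+\overline{\mathcal K_{ef}}\,\bar x_f\dbar_e\bigr)
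\]
annihilates $F$. The commutator $[\Pi,\mathcal V_K]$ has constant coefficients, and $[\Pi,\mathcal V_K]F=-\mathcal V_K\Pi F$. Take expectations and use \eqref{ibp}. The leading terms cancel, because
\[
\sum_{e,f}\bigl(\mathcal K_{ef}+\overline{\mathcal K_{fe}}\bigr)\partial_e\dbar_f=0 .
\]
Up to the truncation error, we are left with
\begin{equation}\label{ward}
\av{[\Pi,\mathcal V_K]}=\sum_{e,f:\ \mathcal K_{ef}\ne0}\bigl\langle\bigl(O_f(2)\partial_e+O_f(2)\dbar_e\bigr)\Pi\bigr\rangle .
\end{equation}
In particular, $\av{[\Pi,\mathcal V_K]}=O(na_{k+3}^+)$ if $\Pi$ is a monomial of degree $k$.

We give a sign to each occurrence of an index in a monomial. In $\partial_{ab}$ the index $a$ is positive and $b$ is negative. In $\dbar_{ab}$ the signs are reversed. A \emph{pairing} of a monomial $\Pi$ of degree $k$ is a bijection between its $k$ positive and $k$ negative occurrences that matches only equal indices. For a pairing $\pi$, let $\Pi_\pi$ be the monomial obtained by giving $k$ different values to the $k$ pairs. The number $\av{\Pi_\pi}$ does not depend on the values chosen.

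\begin{Lemma}\label{wick}
For every monomial $\Pi$ of degree $k\ge1$,
\[
\av\Pi=\sum_\pi\av{\Pi_\pi}+O(na_{k+3}^+),
\]
where the sum runs over the pairings of $\Pi$ and may be empty.
\end{Lemma}

\begin{proof}
Choose a set $I$ of $2k$ indices containing those of $\Pi$, and take the new values in $I$. The unitary group of $\C^I$ acts by conjugation on the span of the $\partial_{ab}$ with $a,b\in I$, and on the span of the $\dbar_{ab}$. Both spans are copies of $E\otimes E^*$, where $E$ is the dual of the standard representation and the positive index labels a basis of $E$. Fix an order of the factors of $\Pi$, and regard $\Pi$ and the $\Pi_\pi$ as tensors in $E^{\otimes k}\otimes(E^*)^{\otimes k}$.

By the first fundamental theorem of invariant theory \cite[Chapter 5]{GW}, the invariant linear functionals on this space are spanned by the $k!$ complete contractions. The contraction along a bijection $\pi'$ takes the value $1$ on $\Pi$ if $\pi'$ is a pairing, and $0$ otherwise. On $\Pi_\pi$ it takes the value $1$ if $\pi'=\pi$, and $0$ otherwise. So every invariant functional vanishes on $\Pi-\sum_\pi\Pi_\pi$.

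The group is connected, so a functional is invariant exactly when it vanishes on the images of all elements of the Lie algebra. Hence $\Pi-\sum_\pi\Pi_\pi$ lies in the span of these images. As an operator, it is therefore a linear combination of commutators $[\Pi',\mathcal V_K]$, with $\Pi'$ a monomial of degree $k$. Up to relabelling there are finitely many $\Pi$, so the coefficients are bounded independently of $n$. Now apply \eqref{ward}.
\end{proof}

\subsection{The size of the expected derivatives}

\begin{prop}\label{size}
For every $k\ge0$ we have $a_k\le C_kn^{-k/2}\Upsilon$. Consequently $a_k^+\le C_kn^{-k/2}\Upsilon$.
\end{prop}

\begin{proof}
We first estimate a monomial $\Pi$ of degree $k\ge1$ in which every index occurs exactly twice, once with each sign. All the monomials $\Pi_\pi$ have this form.

\emph{Case 1: two factors have the same position.} Then $\Pi=\partial_{ab}\dbar_{ab}\Pi'$, where $a\ne b$ and neither index occurs in $\Pi'$. By (A1), the Euler field $\sum_e(x_e\partial_e+\bar x_e\dbar_e)$ annihilates $F$ on $\{\|A\|_2>n/2\}$, and $X_t$ lies in this set w.o.p. Apply $\Pi'$ to this identity and use \eqref{ibp}. Up to a negligible error,
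\[
0=(k-2)\av{\Pi'}+\sum_e\av{(2\partial_e\dbar_e+O_e(3))\Pi'} .
\]
For all but $O(n)$ positions $e$ we have $\av{\partial_e\dbar_e\Pi'}=\av\Pi$. Therefore
\begin{equation}\label{case1}
|\av\Pi|\le C\bigl(n^{-2}a_{k-2}+n^{-1}a_k+a_{k+1}^+\bigr).
\end{equation}

\emph{Case 2: all positions are distinct.} Let $p$ be the monomial in the entries obtained from $\Pi$ by replacing $\partial_e$ with $\bar x_e$ and $\dbar_e$ with $x_e$. Let $p^{\rm av}$ be the average of $p$ over all injective relabellings of its $k$ indices. By Lemma \ref{expansion} and permutation invariance,
\begin{equation}\label{case2}
\av\Pi=\E[pF]+O(a_{k+1}^+)=\E[p^{\rm av}F]+O(a_{k+1}^+).
\end{equation}
The polynomial $p^{\rm av}$ has $O(n^k)$ coefficients, each of size $O(n^{-k})$. So $p^{\rm av}\prec n^{-k/2}$ by \eqref{multilinear}, and $|\E[p^{\rm av}F]|\le Cn^{-k/2}\Upsilon$.

We combine the two cases with Lemma \ref{wick} and absorb the term $n^{-1}a_k$. Since $n\le n^{j/3}$ for $j\ge3$, we obtain
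\begin{equation}\label{recursion}
a_k\le C_k\Bigl(n^{-k/2}\Upsilon+n^{-2}a_{k-2}+\sum_{j=1}^{J}n^{j/3}a_{k+j}\Bigr),
\end{equation}
where $J$ depends on $k$ but not on $n$. This also holds for $k=0$, because $a_0\le\Upsilon$.

We claim that for all integers $k,l\ge0$,
\begin{equation}\label{bootstrap}
a_k\le C_{k,l}\bigl(n^{-k/2}\Upsilon+n^{B-(1/3+\theta)k-l\theta}\bigr).
\end{equation}
For $l=0$ this follows from (A2) and (A3). Suppose that it holds for some $l$ and all $k$. Then, for $j\ge1$,
\[
n^{j/3}a_{k+j}\le C\bigl(n^{-k/2}\Upsilon+n^{B-(1/3+\theta)k-(l+1)\theta}\bigr).
\]
Insert this in \eqref{recursion}, and treat the term $n^{-2}a_{k-2}$ by induction on $k$. This proves \eqref{bootstrap} for $l+1$. Since $\Upsilon\ge n^{-D}$, taking $l$ large completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{two}}

We first show that, for every admissible $F$,
\begin{equation}\label{flow}
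\frac d{dt}\E F(X_t)=\frac\kappa2\,\E[(QF)(X_t)]+O(n^{-1/2}\Upsilon).
\end{equation}
Apply Lemma \ref{expansion} with $\nu=\mu_1-\mu_0$. Up to a negligible error, the left side equals
\[
\sum_e\Bigl\langle\frac{\mathsf m_{\mu_1}-\mathsf m_{\mu_0}}{\mathsf m_{\mu_t}}(\partial_e,\dbar_e)\Bigr\rangle .
\]
The series starts in degree $3$, and the coefficient of $\partial_e^2\dbar_e^2$ is $\kappa/4$. By Proposition \ref{size}, the diagonal positions contribute $O(na_3^+)=O(n^{-1/2}\Upsilon)$. The terms of degree at least $5$ contribute $O(n^2a_5^+)=O(n^{-1/2}\Upsilon)$. By symmetry, it remains to compute $\av\Pi$ up to $O(n^{-5/2}\Upsilon)$ for the monomials $\Pi$ of degrees $3$ and $4$ in $\partial_{12},\dbar_{12}$.

\emph{Degree three.} Use \eqref{ward} with $K=\diag(i,0,\dots,0)$. As the degree is odd, $[\Pi,\mathcal V_K]$ is a nonzero multiple of $\Pi$. The right side is a sum of terms $\av{O_f(3)\Pi}$, where $f$ runs over the off-diagonal positions in the first row and column.
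\begin{itemize}
\item The terms of degree at least $7$ contribute $O(na_7^+)$.
\item The positions $(1,2)$ and $(2,1)$ contribute $O(a_6^+)$.
\item In each remaining term of degree $6$, the index $2$ occurs three times. Such a term has no pairing, so it is $O(na_9^+)$ by Lemma \ref{wick}. There are $O(n)$ of them.
\end{itemize}
Hence $\av\Pi=O(n^{-5/2}\Upsilon)$.

\emph{Degree four.} If $\Pi\ne\partial_{12}^2\dbar_{12}^2$, there is no pairing, so $\av\Pi=O(na_7^+)=O(n^{-5/2}\Upsilon)$. The remaining monomial has four pairings, and Lemma \ref{wick} gives
\[
\av{\partial_{12}^2\dbar_{12}^2}
=2\av{\partial_{12}\dbar_{12}\partial_{34}\dbar_{34}}
+2\av{\partial_{12}\dbar_{14}\partial_{34}\dbar_{32}}+O(n^{-5/2}\Upsilon).
\]
The first term on the right is $O(n^{-5/2}\Upsilon)$ by \eqref{case1}. To the second we apply \eqref{case2} with $p=\bar x_{12}x_{14}\bar x_{34}x_{32}$. Only $O(n^3)$ terms of $Q$ have two equal indices among $a,b,c,d$. So \eqref{multilinear} gives $n(n-1)p^{\rm av}=Q+O_\prec(n^{-1/2})$. Summing over the $n(n-1)$ off-diagonal positions proves \eqref{flow}.

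Now let $F\ge0$, and put
\[
F_t=F\,L\exp\Bigl(-\frac{t\kappa}2W+\frac{t^2\kappa^2}4\Bigr),\qquad y(t)=\E F_t(X_t).
\]
Since $W$ is regular and $L$ vanishes for $|W|\ge2\log n$, the functions $F_t$ are admissible, uniformly in $t$. By \eqref{flow} and Lemma \ref{weight},
\begin{align*}
y'(t)&=\frac\kappa2\,\E\bigl[(Q-W+t\kappa)F_t\bigr]+O\bigl(n^{-1/2+\eps}y(t)+n^{-D}\bigr)\\
&=O\bigl(n^{-1/2+\eps}y(t)+n^{-D}\bigr).
\end{align*}
We have $y(0)=\E[F(G)L(G)]$. Also $y(1)=\E F(X)+O(n^{-D})$, because $|W(X)|\le\log n$ w.o.p. Gronwall's inequality finishes the proof.\qed

\section{A regularized formula for counting the components}\label{sec:girko}

From now on,
\[
\eta=n^{-7/6+\delta},\qquad V=V_\eta .
\]

\subsection{Regularity of the logarithmic determinant}

\begin{Lemma}\label{regular}
The functions $A\mapsto u_\eta(\widehat A,z)$ and $A\mapsto u_{2\eta}(\widehat A,z)$ are regular. The constants and the event in (A3) can be chosen common to all $z$ with $||z|-1|\le n^{-1/3}$.
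\end{Lemma}

\begin{proof}
Properties (A1) and (A2) are clear. We check (A3) for $u_\eta$; the proof for $u_{2\eta}$ is the same. Let $A$ be a $j$-modification of $X_t$, and put
\[
R=R(\widehat A,z,\eta)=h^{-1}R(A/\sqrt n,\,z/h,\,\eta/h).
\]
The matrix $H(A/\sqrt n)$ differs from $H(X_t/\sqrt n)$ in at most $2j$ entries, each by $O(n^{-2/5})$. So Lemma \ref{local} and the resolvent identity give
\[
\max_{a,b}|R_{ab}|\prec(n\eta)^{-1}=n^{1/6-\delta}.
\]
Write $H=H(A/\sqrt n)$, so that $\|H\|\le C$. The $a$-th row and the $a$-th column of $R$ both have squared norm $\eta^{-1}\operatorname{Im}R_{aa}$, and $\|R\|\le\eta^{-1}$. Hence every entry of $R(HR)^c$ is $O_\prec(n^{1/6-\delta}\eta^{-c})$.

Now regard
\[
u_\eta=\tfrac12\log\bigl|\det\bigl(H(hA/\sqrt n-z)-i\eta\bigr)\bigr|
\]
as a function of independent variables $A$ and $h$. Take $b$ derivatives in the entries and $c$ derivatives in $h$, with $b+c\ge1$. The result is a bounded sum of traces of products of resolvents. The resolvents are separated by $b$ matrix units, each with a factor $O(n^{-1/2})$, and by at most $c$ copies of $H$. If $b\ge1$, each trace is a product of $b$ entries of the kind just estimated, so the derivative is
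\begin{equation}\label{mixed}
O_\prec\bigl(n^{-(1/3+\delta)b}\,\eta^{-c}\bigr).
\end{equation}
The same bound holds for $b=0$. For $c\ge2$ it follows from $\|R\|_2^2\prec\eta^{-2}$. For $c=1$ it follows from the identity $hRH=1+i\eta R+RH(z)$, which gives $\Tr RH\prec\eta^{-1}$.

Finally substitute $h=h(A)$. In the chain rule, each factor $\eta^{-1}$ in \eqref{mixed} is accompanied by a derivative $\partial^lh$ with $l\ge1$. By \eqref{hbounds}, $\eta^{-1}|\partial^lh|\le Cn^{-5l/12}$. So every derivative of order $m\ge1$ is $O_\prec(n^{-(1/3+\delta)m})$, and we may take $\theta=\delta/2$.
\end{proof}

\subsection{The regularized count}

For $\phi\in C_c^\infty(\C)$ put
\[
\mathcal L_\eta(\phi)=\frac1{2\pi}\int\Delta\phi(z)\,u_\eta(\widehat A,z)\,d^2z ,
\]
and define $\mathcal L_0(\phi)$ in the same way with $u_0$. Girko's formula says that $\mathcal L_0(\phi)$ is the sum of $\phi$ over the eigenvalues of $\widehat A$. By subharmonicity, $\mathcal L_\eta(\phi)\ge0$ when $\phi\ge0$.

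Let $\ell=(w/\sqrt n)^{1/2}$, so that $w\ll\ell\ll n^{-1/2}$. We use the annuli
\begin{align*}
\A_1&=\{||z|-r|\le4w\},\\
\A_2&=\{r-n^{-1/2}\le|z|\le1+n^{-1/2+\delta}\},\\
\A_3&=\{r-2n^{-1/2}\le|z|\le1+2n^{-1/2+\delta}\}.
\end{align*}
Choose smooth functions $f,g,\phi$ with values in $[0,1]$ as follows.
\begin{itemize}
\item $f=1$ for $|z|\le r-w$, $f=0$ for $|z|\ge r+w$, and $|\Delta f|\le Cw^{-2}$.
\item $g=1$ for $||z|-r|\le3w$, $g$ is supported in $\A_1$, and $|\Delta g|\le Cw^{-2}$.
\item $\phi=1$ on $\D$ and $\phi$ is supported in $\D(0,2)$. We put $\phi_y(z)=\phi((z-y)/\ell)$.
\end{itemize}
Fix also a smooth function $\psi$ with $0\le\psi(y)\le y_+$, which vanishes for $y\le1$ and equals $y$ for $y\ge2$. Define two functions of $A$:
\begin{align*}
\mathcal T&=n-\mathcal L_\eta(f),\\
\mathcal E&=\mathcal L_\eta(g)+\frac1{\ell^2}\int_{\A_2}\psi(\mathcal L_\eta(\phi_y))\,d^2y+\mathcal R,
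\end{align*}
where
\[
\mathcal R=\frac1{w^2}\int_{\A_1}V(\widehat A,z)\,d^2z+\frac1{\ell^2}\int_{\A_3}V(\widehat A,z)\,d^2z .
\]
Since $\int|\Delta\phi_y|\le C$, Lemma \ref{regular} shows that $\mathcal L_\eta(\phi_y)$ is regular. Hence $\mathcal T$ and $\mathcal E$ are admissible, and $\mathcal E\ge0$.

\begin{prop}\label{approx}
At $A=X$, and in particular at $A=G$,
\[
|\mathscr C(\Lambda_n(\tau))-\mathcal T|+|\mathscr N(r)-\mathcal T|\prec1+\mathcal E .
\]
\end{prop}

\begin{proof}
Fix $D$. By Theorem \ref{TV}, Fubini's theorem and Markov's inequality, there is $B$ with the following property. With probability $1-O(n^{-D})$, the set of $|z|\le3$ where the least singular value of $X/\sqrt n-z$ is below $n^{-B}$ has area at most $n^{-30}$. Dilating by $h$ gives the same statement for $\widehat X$ and $|z|\le2$, up to constants.

Outside this exceptional set, \eqref{Vbounds} gives $u_\eta-u_0\le CV\log n$. On the exceptional set we use the Cauchy--Schwarz inequality, since $u_\eta-u_0$ has norm at most $Cn\log n$ in $L^2(\D(0,2))$. Thus
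\[
\int_{\A_i}(u_\eta-u_0)(\widehat X,z)\,d^2z\prec\int_{\A_i}V(\widehat X,z)\,d^2z+n^{-10},\qquad i=1,3 .
\]
We also have $\int|\Delta\phi_y(z)|\,d^2y\le C$. It follows that
\begin{equation}\label{remove}
|(\mathcal L_\eta-\mathcal L_0)(f)|+|(\mathcal L_\eta-\mathcal L_0)(g)|
+\frac1{\ell^2}\int_{\A_2}|(\mathcal L_\eta-\mathcal L_0)(\phi_y)|\,d^2y\prec1+\mathcal R .
\end{equation}

W.o.p.\ $|h-1|\le w/10$. Then each of $\mathscr N(r-w)$, $\mathscr N(r)$ and $\mathscr N(r+w)$ differs from $n-\mathcal L_0(f)$ by at most $\mathcal L_0(g)$.

Next let $\lambda$ be a zero counted by $\mathscr J$, and let $|y-h\lambda|\le\ell/2$. W.o.p.\ $y\in\A_2$, by Theorem \ref{AEK}(a), and $\mathcal L_0(\phi_y)\ge2$. So $\psi(\mathcal L_0(\phi_y))$ is at least the number of zeros $\lambda$ counted by $\mathscr J$ with $|y-h\lambda|\le\ell/2$. Integrating over $y$ gives
\[
\mathscr J\le\frac C{\ell^2}\int_{\A_2}\psi(\mathcal L_0(\phi_y))\,d^2y .
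\]
Since $\psi$ is Lipschitz, the claim follows from \eqref{remove} and Proposition \ref{sandwich}.
\end{proof}

\section{Estimating the error term $\mathcal E$}\label{sec:error}

We need a bound for the small singular values of the Ginibre matrix at several points at once. The corresponding tail bound at one point was proved by another method in \cite{CES2}.

\begin{Lemma}\label{multipoint}
Fix $l\ge1$ and $C_0,\eps>0$. Suppose that $1-C_0n^{-1/2}\le|z_i|\le1+n^{-1/4}$ for $i\le l$, and that the $z_i$ are at mutual distance at least $n^{-1/2}$. Then
\[
\E\prod_{i=1}^lV(G/\sqrt n,z_i)\le Cn^\eps\,(n^{3/2}\eta^2)^l .
\]
\end{Lemma}

\begin{proof}
We use (G1) and condition on the eigenvalues. For a point $z$, put
\[
c_j=\frac1{n|\lambda_j-z|^2},\qquad N(z)=\bigl\|(G/\sqrt n-z)^{-1}\bigr\|_2^2 .
\]
Let $(y_j)$ be row number $m$ of $(\diag(\lambda_j)+T/\sqrt n-z)^{-1}$. Then $y_j=0$ for $j<m$, $|y_m|^2=nc_m$, and
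\[
y_j=-\frac{\sum_{j'<j}y_{j'}T_{j'j}}{\sqrt n\,(\lambda_j-z)}\qquad(j>m).
\]
Reveal the columns of $T$ one at a time. The squared norm of the row is then seen to have the law of $nc_m\prod_{j>m}(1+c_j\xi_j)$, where the $\xi_j$ are independent exponential variables of mean one.

Put $\omega(c)=\|1+c\,\xi_1\|_{L^l}$, so that $\omega(c)\ge1+c$. Minkowski's inequality and a telescoping sum give
\[
\E\bigl[N(z)^l\mid\lambda_1,\dots,\lambda_n\bigr]^{1/l}
\le n\sum_mc_m\prod_{j>m}\omega(c_j)\le n\prod_j\omega(c_j).
\]
Fix $0<p<1$, and write $b_i(\lambda)=(n|\lambda-z_i|^2)^{-1}$. We have $V\le C\eta^2N$ by \eqref{Vbounds}. So H\"older's inequality and (G3) give
\begin{equation}\label{expbound}
\E\prod_{i=1}^lV(G/\sqrt n,z_i)^p
\le(Cn\eta^2)^{pl}\exp\int\Bigl(\prod_{i=1}^l\omega(b_i(\lambda))^p-1\Bigr)\varrho(\lambda)\,d^2\lambda .
\end{equation}

In the disc $\D(z_i,\frac12n^{-1/2})$ the product is at most $Cb_i^p$. Since $p<1$, these discs contribute $O(1)$ to the integral. Outside them every $b_i$ is at most $4$, and the bracket is at most $p\sum_ib_i+C\sum_ib_i^2$. The squares contribute $O(1)$. By the Gaussian decay of $\varrho$, so does the integral of $b_i\varrho$ over $|\lambda|>1$.

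Because $|z_i|\ge1-C_0n^{-1/2}$, the circle of radius $\rho$ about $z_i$ meets $\D$ in an angle of at most $\pi+Cn^{-1/2}/\rho$. So the remaining integral of $b_i\varrho$ is at most
\[
\int_{n^{-1/2}/2}^{3}\Bigl(1+\frac C{\rho\sqrt n}\Bigr)\frac{d\rho}\rho\le\frac12\log n+C .
\]
Thus \eqref{expbound} is at most $C(n^{3/2}\eta^2)^{pl}$. Finally, $V\le Cn$ always, and $V\prec V^p$ by Lemma \ref{local}. Taking $p$ close to $1$ proves the lemma.
\end{proof}

\begin{prop}\label{error}
For every integer $j\ge1$, both at $G$ and at $X$,
\[
\|\mathcal E\|_{L^j}\le Cn^{6\delta}\Bigl(nw+\frac{n^{-1/(3j)}}{w\sqrt n}\Bigr).
\]
In particular,
\[
\|\mathcal E\|_{L^k}\le Cn^{\frac14-\frac1{6k}+6\delta},\qquad
\|\mathcal E\|_{L^{2k}}\le Cn^{\frac14+6\delta}.
\]
\end{prop}

\begin{proof}
We begin with $G$. Let $\A_i'$ be the $w$-neighbourhood of $\A_i$. Since $|h-1|\le w/10$ w.o.p., \eqref{Vbounds} shows that w.o.p.
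\[
\int_{\A_i}V(\widehat G,z)\,d^2z\le C\int_{\A_i'}V(G/\sqrt n,z)\,d^2z .
\]
Put $\beta_1=w/\sqrt n$ and $\beta_3=1/n$. For $i=1,3$, the set $\A_i'$ meets each disc of radius $n^{-1/2}$ in area at most $C\beta_i$. Its total area is at most $Cn^{1/2+\delta}\beta_i$.

Expand the $j$-th power of the integral over $\A_i'$. From each $j$-tuple of points choose a maximal $n^{-1/2}$-separated subfamily, of size $l$ say. Apply Lemma \ref{multipoint} to this subfamily, and use $V\prec1$ at the other points, each of which lies within $n^{-1/2}$ of a chosen one. As $n^{3/2}\eta^2=n^{-5/6+2\delta}$, we get
\[
\E\Bigl(\int_{\A_i'}V\Bigr)^j
\le Cn^\delta\beta_i^j\sum_{l=1}^j\bigl(n^{1/2+\delta}\,n^{-5/6+2\delta}\bigr)^l
\le C\beta_i^j\,n^{-1/3+4\delta}.
\]
Since $w^{-2}\beta_1=\ell^{-2}\beta_3=(w\sqrt n)^{-1}$, it follows that
\[
\|\mathcal R(G)\|_{L^j}\le Cn^{4\delta}\,\frac{n^{-1/(3j)}}{w\sqrt n}.
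\]

By \eqref{remove}, we may replace $\mathcal L_\eta$ by $\mathcal L_0$ in the other two terms of $\mathcal E$, at a cost $O_\prec(1+\mathcal R)$. W.o.p.\ $\mathcal L_0(g)$ is at most the number of $\lambda_m$ in $\A_1'$. By (G3), this number has $L^j$ norm at most $Cnw$.

Likewise, w.o.p.\ $\ell^{-2}\int_{\A_2}\psi(\mathcal L_0(\phi_y))\,d^2y$ is at most $C$ times the number of pairs of eigenvalues in $\A_3'$ at distance at most $5\ell$. Expand the $j$-th moment of this number in correlation functions, and bound them by (G3). Each connected cluster of $m\ge2$ points contributes a factor of at most
\[
Cn\cdot n^{-1/2+\delta}(n\ell^2)^{m-1}\le Cn^\delta\,nw .
\]
There are at most $j$ clusters, so the $L^j$ norm is at most $Cn^\delta nw$. This proves the estimate at $G$, with $5\delta$ in place of $6\delta$.

Finally, $\mathcal E^j$ is nonnegative and admissible, and $L(G)\prec1$ by Lemma \ref{weight}. So Theorem \ref{two} transfers the estimate to $X$.
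\end{proof}

\section{Computation of the moments and proof of Theorems \ref{main} and \ref{general}}\label{sec:final}

\begin{Lemma}\label{ginibre}
For the Ginibre matrix, put $S_0=n^{-1/4}(\mathscr N(r)-\alpha(\tau)\sqrt n)$. For every integer $j\ge1$ and every $\eps>0$, both $\E S_0^j$ and $\E[S_0^jL(G)]$ equal
\[
\sigma(\tau)^j\,\E Z^j+O(n^{-1/4+\eps}).
\]
\end{Lemma}

\begin{proof}
By (G2), $\mathscr N(r)=\sum_m\mathbf 1\{\gamma_m>nr^2\}$ is a sum of independent Bernoulli variables. Let $p_m$ be their means, and let $\mathcal I=\{m\le n:m>n-n^{1/2+\eps}\}$. W.o.p.\ all the summands with $m\notin\mathcal I$ vanish. For $m\in\mathcal I$, the Berry--Esseen theorem gives
\[
p_m=\Phi\Bigl(-2\tau-\frac{n-m}{\sqrt n}\Bigr)+O(n^{-1/2}).
\]
Hence
\[
\sum_mp_m=\alpha(\tau)\sqrt n+O(n^\eps),\qquad
\sum_mp_m(1-p_m)=\sigma(\tau)^2\sqrt n+O(n^\eps).
\]
Each higher cumulant of $\mathscr N(r)$ is $O(\sum_mp_m)=O(\sqrt n)$. This proves the formula for $\E S_0^j$.

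The weight $L(G)$ depends only on the singular values of $G$. Multiply each row of the triangular matrix in (G1) by a phase that makes its diagonal entry positive. This changes neither the singular values nor the conditional law of $T$. So we may realize $L$ as a function of the $\gamma_m$, an independent uniform permutation, and an independent copy of $T$. The diagonal of the matrix then consists of the numbers $\sqrt{\gamma_m}$.

On the set where $\|A\|\le C\sqrt n$ and $\|A\|_2\ge n/2$, the first derivatives of $W$ are $O(n^{-1/2})$. Resampling one $\gamma_m$ changes one diagonal entry by $O_\prec(1)$. It therefore changes $W$ by $O_\prec(n^{-1/2})$. By Lemma \ref{weight}, the same is true of $L$.

Let $L'$ be obtained from $L$ by averaging over $(\gamma_m)_{m\in\mathcal I}$. The Efron--Stein inequality gives
\[
\|L-L'\|_{L^2}^2\le Cn^\eps|\mathcal I|/n\le Cn^{-1/2+2\eps}.
\]
W.o.p.\ $S_0$ coincides with a function of $(\gamma_m)_{m\in\mathcal I}$, and that function is independent of $L'$. Hence
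\[
\E[S_0^jL]=\E S_0^j\cdot\E L+O(n^{-1/4+\eps}).
\]
Theorem \ref{two} with $F=1$ gives $\E L=1+O(n^{-1/2+\eps})$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $S=n^{-1/4}(\mathcal T-\alpha(\tau)\sqrt n)$, which is admissible, and $S_1=n^{-1/4}(Y_n-\alpha(\tau)\sqrt n)$. In the exponents below, $C_k$ depends only on $k$. By Propositions \ref{approx} and \ref{error},
\begin{equation}\label{close}
\|S(X)-S_1\|_{L^k}+\|S(G)-S_0\|_{L^k}\le Cn^{-\frac1{6k}+7\delta}.
\end{equation}
The same propositions and Lemma \ref{ginibre} give $\|S(G)\|_{L^{2k}}\le Cn^{7\delta}$. Applying Theorem \ref{two} to $S^{2k}$, we also get $\|S(X)\|_{L^{2k}}\le Cn^{8\delta}$.

Next apply Theorem \ref{two} to $(1+S^k)^2$ and $(1-S^k)^2$, and subtract. This gives
\[
\E[S(X)^k]=\E[S(G)^kL(G)]+O(n^{-1/2+C_k\delta}).
\]
By \eqref{close}, H\"older's inequality and $L(G)\prec1$, we may replace $S(X)$ by $S_1$ and $S(G)$ by $S_0$. We obtain
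\[
\E S_1^k=\E[S_0^kL(G)]+O\bigl(n^{-\frac1{6k}+C_k\delta}\bigr).
\]
Now use Lemma \ref{ginibre}, and choose $\delta$ so small that $C_k\delta\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\tau=0$, and let $Z'$ be an independent copy of $Z$. Then
\[
\alpha(0)=\E Z_+=\frac1{\sqrt{2\pi}},\qquad
\sigma(0)^2=\frac12\int_\R\Phi(y)\Phi(-y)\,dy=\frac14\,\E|Z-Z'|=\frac1{2\sqrt\pi}.
\]
The cases $k=1$ and $k=2$ of Theorem \ref{general} give the mean and the variance. All moments converge, and the normal law is determined by its moments, so convergence in distribution follows.
\end{proof}

\end{document}
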